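\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}[theorem]{Main Theorem}

\theoremstyle{definition}
\newtheorem{notrems}[theorem]{Notation and Remarks}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\sK}{\mathsf K}
\newcommand{\sh}{\mathsf h}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Corner contributions for arbitrary angles]{Corner contributions to the heat coefficients of geodesic polygons with arbitrary angles}
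\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a geodesic polygon in a smooth Riemannian surface. We show that the Dirichlet and Neumann heat traces of $P$ have complete asymptotic expansions in powers of $t^{1/2}$, without logarithms. We compute the contribution of a corner up to and including the order $t^2$, for every interior angle $\gamma\in(0,2\pi]$ and with no assumption on the metric. This proves a conjecture of Schueth and also settles the case which that conjecture excludes: the trace-free Hessian of the Gauss curvature enters at $t^2$, and its gradient enters at $t^{3/2}$. For rotationally symmetric corners we prove the analogue of the conjecture to all orders. For general corners we find, to all orders, the dependence on $\gamma$ of the terms which are linear in the curvature.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
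Our subject is the term which a corner adds to the heat trace of a curved surface. Let $(M,g)$ be a smooth Riemannian surface with Gauss curvature $K$ and Laplacian $\Delta_g=-\operatorname{div}_g\circ\operatorname{grad}_g$. Let $P\subset M$ be a geodesic polygon, and let $Z(t)$ be its heat trace with Dirichlet or Neumann boundary conditions. As $t\searrow0$, the function $Z(t)$ splits into contributions of the interior, the edges, and the corners. The first two are integrals of the classical local invariants; see \cite{MP}, \cite{Gr}, \cite{BG}.

In the euclidean plane, a corner with interior angle $\gamma$ contributes the constant $(\pi^2-\gamma^2)/(24\gamma\pi)$. This goes back to Kac \cite{Ka} and Ray (see \cite{MS}); a complete proof was given by van den Berg and Srisatkunarajah \cite{vdBS}. For constant curvature, all Dirichlet coefficients were computed by Watson \cite{Wa} and U\c car \cite{Uc}. Nursultanov, Rowlett and Sher \cite{NRS} proved that the heat trace of a curvilinear polygon in any surface has a polyhomogeneous expansion. They computed it up to the constant term and left the nature of possible logarithmic terms open. For plane domains with curved edges, Looi and Sher \cite{LS} recently found the Dirichlet corner term at $t^{1/2}$.

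For geodesic polygons in surfaces of nonconstant curvature, the higher corner terms were first studied by Schueth \cite{Sc1}. She assumed that $\gamma=\pi/k$ and that a dihedral group of order $4k$ acts by isometries near the corner $p$. Using the work of Donnelly \cite{Do} and Dryden et al.\ \cite{DGGW} on isometries and orbifolds, she computed the Dirichlet corner terms at $t$ and $t^2$. She conjectured that her formula at $t^2$ holds for all $\gamma\in(0,2\pi]$ provided that the Hessian $\nabla^2K_p$ is a multiple of $g_p$ (\cite{Sc1}, Conjecture~5.5). In \cite{Sc2} she notes, without proof, that the method of Br\"uning and Seeley \cite{BS} would give the corresponding formulas for rotationally symmetric cone points of any angle.

We prove the conjecture and remove its hypothesis. Put $\beta=1$ for Dirichlet and $\beta=-1$ for Neumann conditions. Let $u\in T_pM$ be the unit vector which bisects the interior angle, let $\tilde u\perp u$ be a unit vector, and write
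$$Q(p):=\nabla^2K_p(u,u)-\nabla^2K_p(\tilde u,\tilde u),\qquad
A_n:=\frac{\pi^{2n}-\gamma^{2n}}{\gamma^{2n-1}\pi}.$$
Our {\bf Main Theorem~\ref{main}} says that for every metric and every $\gamma\in(0,2\pi]$ the corner contributes a series $\sum_{m\ge0}c_{m/2}(\gamma)t^{m/2}$ with
\begin{align}
c_0(\gamma)={}&\frac{A_1}{24},\qquad c_{1/2}(\gamma)=0,\qquad
c_1(\gamma)=\Bigl(\frac{A_2}{720}+\frac{A_1}{72}\Bigr)K(p),\label{eq:c01}\\
c_{3/2}(\gamma)={}&\frac{2J(\gamma)\sin\frac\gamma2+\beta\cos\frac\gamma2}{384\sqrt\pi}\,dK_p(u),\label{eq:c32}\\
c_2(\gamma)={}&\Bigl(\frac{A_3}{5040}+\frac{A_2}{1440}+\frac{A_1}{360}\Bigr)K(p)^2
-\Bigl(\frac{A_3}{30240}+\frac{A_2}{2880}+\frac{A_1}{360}\Bigr)\Delta_gK(p)\label{eq:c2}\\
&+\Bigl[\frac1\gamma\Bigl(\frac{A_3}{30240}+\frac{A_2}{2880}+\frac{(1-\beta)A_1}{360}\Bigr)+\frac{6-7\beta}{3360\pi}\Bigr]\sin\gamma\cdot Q(p),\notag
\end{align}
where
\begin{equation}\label{eq:J}
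J(\gamma):=\int_0^\infty\bigl(16\tau^4+40\tau^2+9(1-\beta)\bigr)\bigl(\tanh(\pi\tau)\coth(\gamma\tau)-1\bigr)\,d\tau .
\end{equation}
The first line of (\ref{eq:c2}) is the conjectured formula. The second line and the term (\ref{eq:c32}) are invisible under the symmetry assumption of \cite{Sc1}, and they appear to be new even for $\gamma=\pi/k$. They show that Schueth's formulas do not survive unchanged when all hypotheses are dropped (Corollary~\ref{cor:conj}).

The Main Theorem is deduced from three results which hold to all orders. By {\bf Theorem~\ref{thm:structure}}, there are no logarithmic terms, and each $c_{m/2}(\gamma)$ is a universal polynomial in $K$ and its covariant derivatives at $p$. By {\bf Theorem~\ref{thm:rot}}, if the relevant Taylor polynomial of $K$ is rotation invariant, then $c_\ell(\gamma)$ arises from half the orbifold coefficient of a cone point of order $k$ by substituting $k=\pi/\gamma$. {\bf Theorem~\ref{thm:lin}} gives the part of $c_{m/2}(\gamma)$ which is linear in the curvature, up to constants which can be absorbed into the edge integrals.

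Our approach is to rescale the metric so that the time becomes $1$; compare the scaled operators in \cite{BS}. The corner term is then the value of a single holomorphic functional on a ball of bounded coefficients, and the $c_{m/2}$ are obtained from its derivatives at the flat metric. This requires no regularity theory at the vertex. In the symmetric case we evaluate the derivatives by Sommerfeld's contour integral; for earlier work on curved cones in the physics literature, see Fursaev \cite{Fu} and Dowker \cite{Dw}. In general we evaluate the first derivative by the Kontorovich--Lebedev representation of the Green function of a sector, a tool also used in \cite{vdBS} and \cite{NRS}. A first variation at the flat sector, there a variation of the domain, also underlies \cite{LS}.

Section~\ref{sec:prelim} collects the analytic tools; the proof of Lemma~\ref{lem:local} is deferred to the Appendix. In Section~\ref{sec:corner} we define the corner contribution and establish its expansion. Sections~\ref{sec:rot} and~\ref{sec:lin} treat rotationally symmetric corners and the linear terms, respectively. In Section~\ref{sec:main} we determine two remaining constants from the right angle and prove the Main Theorem.

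\section{Preliminaries}\label{sec:prelim}

\noindent
The boundary condition, and hence $\beta$, is fixed throughout. We write $\Delta$ for the nonnegative euclidean Laplacian, $(r,\theta)$ for polar coordinates, and $B_R$ for the disc of radius $R$ around $0\in\R^2$.

\begin{notrems}\label{nr:spaces}\

(i) For a Riemannian surface $X$, taken without its boundary points, let $V:=H^1_0(X)$ if $\beta=1$ and $V:=H^1(X)$ if $\beta=-1$. Distances in $X$ are intrinsic. All our surfaces have the following property:
\begin{itemize}
\item[(S)] For each $\delta>0$, the multiplication operator $e^{-\delta\dist(x_0,\,\cdot\,)}:V\to L^2(X)$ has Schatten $3$-norm bounded independently of $x_0\in X$.
\end{itemize}
This holds for planes, half-planes and sectors with metrics uniformly equivalent to the euclidean one. It also holds, uniformly in $t\in(0,1]$, for $(X,t^{-1}g)$ if $X$ is a geodesic polygon or a compact smoothly bounded surface. Indeed, these spaces can be cut into cells uniformly bi-Lipschitz to a unit square, with $O(R^2)$ cells in a ball of radius $R\ge1$. On each cell, the embedding $H^1\to L^2$ has singular values $O(n^{-1/2})$.

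(ii) A \emph{coefficient} on $X$ is a pair $q=(a,\rho)$, where $a$ is a bounded measurable field of complex symmetric endomorphisms and $\rho$ is a bounded measurable complex function. Put $q_0:=(\operatorname{Id},1)$. For $q$ close to $q_0$, let $L_q:=-\rho^{-1}\operatorname{div}(a\nabla\,\cdot\,)$, where the divergence form operator has form domain $V$. For bounded $U\subset X$ put
$$Z_X(U,q):=\Tr\bigl(1_Ue^{-L_q}\bigr).$$
A metric $g$ on $X\subset\R^2$ has the coefficient $q=(\sqrt{\det g}\,g^{-1},\sqrt{\det g})$. In that case $L_q=\Delta_g$, and $Z_X(U,q)$ is the integral over $U$ of the diagonal of the heat kernel at time~$1$.
\end{notrems}

\begin{lemma}\label{lem:local}
There are $\eta_0,c,C>0$, depending only on the bounds in {\rm(S)}, with the following properties. Let $\cB:=\{q:\|q-q_0\|_\infty<\eta_0\}$, and let $U\subset X$ lie within distance $1$ of a point $x_0$.

{\rm(i)} The map $q\mapsto1_Ue^{-L_q}$ is holomorphic from $\cB$ to the trace class, with norm at most $C$.

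{\rm(ii)} If $(X,q)$ and $(X',q')$ coincide, boundary included, on the ball of radius $R$ around $x_0$, then
$$\|1_Ue^{-L_q}-1_Ue^{-L_{q'}}\|_1\le Ce^{-cR}.$$
Here both operators act on the $L^2$ space of $X$ and $X'$ glued along that ball.
\end{lemma}

The proof is given in the Appendix. Applied to $t^{-1}g$, part (ii) is the usual locality principle: up to $O(t^\infty)$, the heat trace over a set depends only on a fixed neighborhood of that set.

\begin{lemma}\label{lem:taylor}
Let $X=\R^2$, and let $F$ be a holomorphic map from $\cB$ to a Banach space. Assume that $\|F\|\le C$ and
\begin{equation}\label{eq:quasi}
\|F(q)-F(q')\|\le Ce^{-cR}\quad\text{whenever $q=q'$ on $B_R$.}
\end{equation}
Write $F(q_0+v)=\sum_nF_n(v,\dots,v)$ for small $v$, with $F_n$ symmetric and $n$-linear.

{\rm(i)} For each $N$, the map $F_n$ extends to a bounded multilinear map for the norm $\sup(1+|x|)^{-N}|v(x)|$. Its values converge if the arguments converge locally uniformly under a common polynomial bound. They also converge if $F$ converges uniformly on $\cB$ with fixed $c,C$.

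{\rm(ii)} If $q\in\cB$ is smooth, with Taylor series $q_0+\sum_{k\ge1}q^{(k)}$ at $0$, then
\begin{equation}\label{eq:taylor}
F(q(\varepsilon\,\cdot\,))\sim F(q_0)+\sum_{m\ge1}\varepsilon^m\sum_{n\ge1}\ \sum_{k_1+\dots+k_n=m}F_n(q^{(k_1)},\dots,q^{(k_n)})\quad\text{as }\varepsilon\searrow0.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\|v_i\|_\infty\le1$ and $v_1=0$ on $B_R$. By (\ref{eq:quasi}), the difference
$F(q_0+\sum_{i\ge1}z_iv_i)-F(q_0+\sum_{i\ge2}z_iv_i)$
is $O(e^{-cR})$ on a fixed polydisc. Cauchy's estimate for $\partial_{z_1}\cdots\partial_{z_n}$ gives $\|F_n(v_1,\dots,v_n)\|\le C_ne^{-cR}$. Now split arguments of polynomial growth over the annuli $B_{R+1}\setminus B_R$, $R\in\mathbb N_0$. The resulting multiple series converges absolutely and defines the extension. The convergence statements follow by dominated convergence.

For (ii), put $v_\varepsilon:=q(\varepsilon\,\cdot\,)-q_0$ and $R:=\varepsilon^{-1/2}$. Then $\|1_{B_R}v_\varepsilon\|_\infty=O(\varepsilon^{1/2})$, so by (\ref{eq:quasi}),
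$$F(q(\varepsilon\,\cdot\,))=\sum_{n\le2N+1}F_n(1_{B_R}v_\varepsilon,\dots,1_{B_R}v_\varepsilon)+O(\varepsilon^{N+1}).$$
Removing $1_{B_R}$ costs $O(\varepsilon^\infty)$. It remains to insert $v_\varepsilon=\sum_{k\le N}\varepsilon^kq^{(k)}+O(\varepsilon^{N+1}|x|^{N+1})$ and to use (i).
\end{proof}

\begin{notrems}\label{nr:flat}
Let $\gamma\in(0,2\pi]$, $\alpha:=\pi/\gamma$, and $W:=\{r>0,\ 0<\theta<\gamma\}$. Note that $A_n=\alpha^{2n-1}-\alpha^{-1}$.

(i) By separation of variables \cite{Ch}, the flat cone of total angle $2\gamma$ has the heat kernel
$$H^\gamma(t,r,r',\theta)=\frac1\gamma\sideset{}{'}\sum_{n\ge0}\sh_{n\alpha}\cos(n\alpha\theta),\qquad
\sh_\nu:=\frac1{2t}e^{-(r^2+r'^2)/4t}I_\nu\Bigl(\frac{rr'}{2t}\Bigr).$$
Here $\theta$ is the difference of the angles, and the prime means that the term $n=0$ is halved. In particular, $H^\pi$ is the euclidean heat kernel. The heat kernel of $W$ is
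\begin{equation}\label{eq:HW}
H_W=H^\gamma(t,r,r',\theta-\theta')-\beta H^\gamma(t,r,r',\theta+\theta').
\end{equation}

(ii) Let $\sK_{\ii\tau}$ be the Macdonald function. For $0<\theta<2\gamma$,
\begin{equation}\label{eq:KL}
\int_0^\infty e^{-t}H^\gamma(t,r,r,\theta)\,dt=\frac1{\pi^2}\int_0^\infty\sK_{\ii\tau}(r)^2\sinh(\pi\tau)\frac{\cosh((\gamma-\theta)\tau)}{\sinh(\gamma\tau)}\,d\tau.
\end{equation}
This is half the difference of the Neumann and Dirichlet Green functions in \cite{NRS}, Section~2.1; the case $\gamma=2\pi$ follows by continuity. Put
$$w(\tau):=\coth(\gamma\tau)-\coth(\pi\tau).$$
For $\theta$ near $0$ it follows that
\begin{equation}\label{eq:KL2}
\int_0^\infty e^{-t}(H^\gamma-H^\pi)(t,r,r,\theta)\,dt=\frac1{\pi^2}\int_0^\infty\sK_{\ii\tau}(r)^2\sinh(\pi\tau)w(\tau)\cosh(\theta\tau)\,d\tau.
\end{equation}
This may be differentiated in $\theta$, since near $\theta=0$ the difference $H^\gamma-H^\pi$ and its derivatives are $O(t^\infty)$ as $t\searrow0$, locally uniformly in $r>0$.

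(iii) We have $\sK_{\ii\tau}(r)^2\sinh(\pi\tau)=O(1/\tau)$ as $\tau\to\infty$, locally uniformly in $r>0$. Moreover, with the Bernoulli numbers $\mathrm B_{2n}$,
\begin{align}
\int_0^\infty r^{m-1}\sK_{\ii\tau}(r)^2\,dr&=\frac{2^{m-3}\Gamma(\frac m2)^2}{\Gamma(m)}\,\bigl|\Gamma(\tfrac m2+\ii\tau)\bigr|^2,\label{eq:mellin}\\
\gamma\int_0^\infty\tau^{2n-1}w(\tau)\,d\tau&=\frac{\pi|\mathrm B_{2n}|}{2n}A_n;\label{eq:bern}
\end{align}
see \cite{GR}, 6.576.4 and 3.411.2.
\end{notrems}

\section{The contribution of a corner and its expansion}\label{sec:corner}

\begin{notation}\label{not:polygon}
A \emph{geodesic polygon} is a relatively compact open set $P\subset M$ bounded by finitely many geodesic segments which meet at interior angles in $(0,2\pi]$. The two sides of a slit count as two edges, and each interior angle counts as a corner of its own. We may assume that $M$ is closed. In integrals, heat kernels are evaluated at $(t,x,x)$ and integrated against the Riemannian measure. Fix a small $r_0>0$.

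(i) The heat kernel of $M$ satisfies $H_M(t,x,x)\sim(4\pi t)^{-1}\sum_\ell\boldsymbol u_\ell(x,x)t^\ell$; see \cite{MP}.

(ii) Along an edge $E$, take Fermi coordinates $(s,y)$ with $y>0$ on the side of $P$, and write the measure as $\omega\,ds\,dy$. Let $H_E$ be the heat kernel of a compact smoothly bounded surface which agrees with the side $y\ge0$ along a slight prolongation of $E$. By the theory for smooth boundaries (\cite{Gr}; see also \cite{BG} and \cite{NRS}, Section~4),
$$e_E(t,s):=\int_0^{r_0}(H_E-H_M)\,\omega\,dy\sim\sum_{m\ge-1}e_{m/2}(s)t^{m/2}$$
uniformly in $s$, where the $e_{m/2}$ are local invariants.

(iii) Let $p$ be a corner with angle $\gamma$ and edges $E_0,E_1$. Coordinates centered at $p$ are called \emph{adapted} if they are orthonormal at $p$, if the geodesics through $p$ tangent or normal to $E_0$ or $E_1$ are straight lines, and if the corner is the sector $W$. For example, suitably rotated normal coordinates are adapted. Put
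$$S_0:=\{0<\theta<\tfrac\pi2\},\qquad S_1:=\{\gamma-\tfrac\pi2<\theta<\gamma\},$$
and let $X_i\supset S_i$ be the half-plane bounded by the line through $E_i$. The \emph{contribution of the corner} is
\begin{equation}\label{eq:Cp}
C_p(t):=\int_{W\cap B_{r_0}}(H_P-H_M)-\sum_{i=0}^1\int_{S_i\cap B_{r_0}}(H_{E_i}-H_M).
\end{equation}
By locality, up to $O(t^\infty)$ it depends neither on $r_0$ nor on the adapted coordinates.
\end{notation}

For a coefficient $q\in\cB$ on $\R^2$ we define, in analogy with (\ref{eq:Cp}),
$$\cC^R_\gamma(q):=(Z_W-Z_{\R^2})(W\cap B_R,q)-\sum_{i=0}^1(Z_{X_i}-Z_{\R^2})(S_i\cap B_R,q).$$

\begin{lemma}\label{lem:functional}
As $R\to\infty$, the functionals $\cC_\gamma^R$ converge exponentially fast, uniformly on $\cB$, to a functional $\cC_\gamma$. All of them satisfy the hypotheses of Lemma~\ref{lem:taylor} with the same constants. Moreover, $\cC_\pi=0$.
\end{lemma}

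\begin{proof}
Let $N_i\subset W\cap S_i$ be the sector of opening $\frac14\min(\gamma,\pi)$ along $E_i$. Then $\cC_\gamma^R$ is the sum of the following terms, each restricted to $B_R$:
$$Z_W-Z_{X_i}\text{ on }N_i,\qquad Z_W-Z_{\R^2}\text{ on }W\setminus(N_0\cup N_1),\qquad Z_{\R^2}-Z_{X_i}\text{ on }S_i\setminus N_i.$$
In each term, the two spaces coincide on a ball of radius $c|x|$ around any point $x$ of the region in question. By Lemma~\ref{lem:local}, a cell of diameter at most $1$ at $x$ thus contributes $O(e^{-c'|x|})$. This gives convergence, boundedness and holomorphy. For (\ref{eq:quasi}), use this bound for the cells outside $B_{R/2}$, and Lemma~\ref{lem:local}(ii) for the cells inside. If $\gamma=\pi$, then $X_0=X_1=W$, and $S_0,S_1$ partition $W$ up to a null set.
\end{proof}

We give $\nabla^iK$ the \emph{weight} $i+2$.

\begin{theorem}\label{thm:structure}
For $t\searrow0$,
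$$Z(t)\sim\frac1{4\pi t}\sum_{\ell\ge0}t^\ell\int_P\boldsymbol u_\ell+\sum_{m\ge-1}t^{m/2}\int_{\partial P}e_{m/2}+\sum_pC_p(t),
\qquad C_p(t)\sim\sum_{m\ge0}c_{m/2}(\gamma)t^{m/2}.$$
In any adapted coordinates, $c_{m/2}(\gamma)$ is the coefficient at $\varepsilon^m$ in {\rm(\ref{eq:taylor})} for $F=\cC_\gamma$ and the coefficient $q$ of $g$. It is a polynomial of weight $m$ in the components of the $\nabla^iK_p$ with respect to $u,\tilde u$. This polynomial depends only on $\gamma$ and $\beta$, and it is invariant under $\tilde u\mapsto-\tilde u$.
\end{theorem}

\begin{proof}
We have $Z(t)-\int_PH_M=\int_P(H_P-H_M)$. Remove the sectors $W\cap B_{r_0}$ from $P$. On the rest, up to $O(t^\infty)$, only thin collars of the edges contribute, and in the collar of $E$ we may replace $H_P$ by $H_E$. On the other hand, $\int_Ee_E\,ds$ is the integral of $H_E-H_M$ over a strip whose ends are geodesics normal to $E$. Near each endpoint of $E$, this strip is the quadrant $S_i$. Hence, up to $O(t^\infty)$, the integral over the strip is the integral over the collar plus the two quadrant integrals. This proves the first formula.

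Extend $g$ from a small neighborhood of $p$ to $\R^2$ in such a way that $q\in\cB$. The metric $t^{-1}g$ is isometric to $g(\sqrt t\,\cdot\,)$ by a dilation, which preserves $W$, $X_i$ and $S_i$. By locality and Lemma~\ref{lem:functional},
$$C_p(t)=\cC_\gamma\bigl(q(\sqrt t\,\cdot\,)\bigr)+O(t^\infty).$$
Now Lemma~\ref{lem:taylor} gives the expansion. In normal coordinates, the Jacobi equation shows that $q^{(k)}$ is a universal polynomial of weight $k$ in the $\nabla^iK_p$. Finally, $\cC_\gamma$ is invariant under the reflection across $\R u$.
\end{proof}

In particular, $c_{m/2}(\gamma)$ depends on the metric only through the Taylor polynomial of order $m-2$ of $K\circ\exp_p$.

\section{Rotationally symmetric corners}\label{sec:rot}

\noindent
Suppose that $g$ is rotationally symmetric around $p$. Let $\Phi$ be the rotation by $2\pi/k$, and let $U$ be a small disc around $p$. By \cite{Do} and \cite{DGGW}, the quotient by $\Phi$ has a cone point whose contribution to the orbifold heat trace is
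\begin{equation}\label{eq:orbi}
\frac1k\sum_{j=1}^{k-1}\int_UH_M(t,x,\Phi^j(x))\sim\sum_{\ell\ge0}a_\ell(k)t^\ell.
\end{equation}

\begin{theorem}\label{thm:rot}
Assume that the Taylor polynomial of order $m-2$ of $K\circ\exp_p$ is rotation invariant. If $m$ is odd, then $c_{m/2}(\gamma)=0$. If $m=2\ell$, then
$$c_\ell(\gamma)=\sum_{n=1}^{\ell+1}p_{\ell,n}A_n\qquad\text{for all }\gamma\in(0,2\pi],$$
where the numbers $p_{\ell,n}$ depend neither on $\gamma$ nor on $\beta$. They are determined by the equations $c_\ell(\pi/k)=\frac12a_\ell(k)$, $k\ge2$, where $a_\ell(k)$ refers to any rotationally symmetric metric with the given Taylor polynomial.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:structure} we may assume that $g$ is rotationally symmetric. Rotationally symmetric isothermal coordinates are adapted. In them $q=(\operatorname{Id},\rho)$ with $\rho^{-1}\sim1+\sum_{i\ge1}\rho_ir^{2i}$, so only even powers of $\varepsilon$ occur in (\ref{eq:taylor}). Put $L_\varepsilon:=\rho(\varepsilon\,\cdot\,)^{-1}\Delta$.

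\emph{Step 1: The expansion of the heat operator.}
Let $\mathcal A$ be the algebra of differential operators generated by $1$, $r^2$, $r\partial_r$ and $\Delta$. Its elements are $O(2)$-invariant and have polynomial coefficients in cartesian coordinates. The derivation $\ad_\Delta=[\Delta,\,\cdot\,]$ of $\mathcal A$ lowers the degree of the coefficients, so it is locally nilpotent. Hence
$$\cD_0:=1,\qquad\cD_\ell(t):=-\sum_{i=1}^\ell\rho_i\int_0^te^{-(t-s)\ad_\Delta}\bigl(r^{2i}\Delta\cD_{\ell-i}(s)\bigr)\,ds$$
defines elements of $\mathcal A[t]$, and the coefficients of $\cD_\ell(t)$ have degree at most $2\ell$ in $x$.

Let $X$ be $W$, $X_i$ or $\R^2$. Let $\mathcal S$ be the span of the functions $r^{\nu+2i}e^{-\sigma r^2}\Theta(\theta)$, where $i\in\mathbb N_0$, $\sigma>0$, and $\Theta$ is an angular eigenfunction for $X$ with eigenvalue $\nu^2$, $\nu\ge0$. This space is dense in $L^2(X)$. It lies in the common domain of $\Delta$ and $L_\varepsilon$, and it is invariant under $\mathcal A$ and $e^{-t\Delta}$. For $f\in\mathcal S$, the function
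$$f_N(t):=\sum_{\ell\le N}\varepsilon^{2\ell}\cD_\ell(t)e^{-t\Delta}f$$
satisfies $f_N(0)=f$ and $(\partial_t+L_\varepsilon)f_N=O(\varepsilon^{2N+2})$ in $L^2$, uniformly for $t\in[0,1]$. By Duhamel's formula, $e^{-L_\varepsilon}f=f_N(1)+O(\varepsilon^{2N+2})$.

For bounded $U$, the operator $1_Ue^{-L_\varepsilon}$ has an expansion in trace norm by Lemmas~\ref{lem:local} and~\ref{lem:taylor}. By density, its coefficient at $\varepsilon^{2\ell}$ is $1_U\cD e^{-\Delta}$, where $\cD:=\cD_\ell(1)$. The operator $\cD$ is the same for all $X$.

\emph{Step 2: Reduction to the flat cone.}
Put $F_\gamma(r,\theta):=(\cD H^\gamma)(1,r,r,\theta)$, where $\cD$ acts on $(r,\theta)$ before we set $r'=r$. By Step~1 and (\ref{eq:HW}), the coefficient at $\varepsilon^{2\ell}$ for $\cC^R_\gamma$ is
$$\int_0^R\Bigl[\gamma(F_\gamma-F_\pi)(r,0)-\beta\int_0^\gamma F_\gamma(r,2\theta)\,d\theta+2\beta\int_0^{\pi/2}F_\pi(r,2\theta)\,d\theta\Bigr]r\,dr.$$
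The two terms containing $\beta$ equal $\mp\frac\beta2\cD\sh_0$, so they cancel. By Lemmas~\ref{lem:functional} and~\ref{lem:taylor}(i) we may let $R\to\infty$:
\begin{equation}\label{eq:cell}
c_\ell(\gamma)=\gamma\int_0^\infty(F_\gamma-F_\pi)(r,0)\,r\,dr.
\end{equation}

\emph{Step 3: A residue formula.}
Let $\Lambda_0$ run in the upper half-plane from $-\pi+\ii\infty$ to $\pi+\ii\infty$. Schl\"afli's integral for $I_\nu$ says that $\sh_\nu=\int_{\Lambda_0}H^\pi(t,r,r',z)e^{\ii\nu z}\,dz$. The operator $\cD$ involves $\theta$ only through $\partial_\theta^2$, which acts on the mode $\nu$ as $-\nu^2$. Integration by parts turns this factor into $\partial_z^2$. Since $\sum'e^{\ii n\alpha z}=\frac\ii2\cot\frac{\alpha z}2$, we obtain
$$\gamma(F_\gamma-F_\pi)(r,0)=\frac\ii2\int_{\Lambda_0}F_\pi(r,z)\kappa(z)\,dz,$$
where
$$\kappa(z):=\cot\frac{\alpha z}2-\frac1\alpha\cot\frac z2.$$
The function $\kappa$ is odd and has only real poles. Near $0$ it is holomorphic, with
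$$\kappa(z)=-2\sum_{n\ge1}\frac{|\mathrm B_{2n}|}{(2n)!}A_nz^{2n-1}.$$
By $O(2)$-invariance of $\cD$, there is a polynomial $\Pi$ with
$$F_\pi(r,z)=\Pi(r^2,r^2\cos z)\,e^{-r^2(1-\cos z)/2}.$$

Move $\Lambda_0$ so that it passes through $0$, and replace its left half by the image under $z\mapsto-z$. This does not change the integral, because $F_\pi\kappa\,dz$ is invariant. The new path can be deformed into the polygonal path $\Lambda$ through
$$\pi-\ii\infty,\quad\pi-\ii\sigma,\quad z_0-\ii\sigma,\quad z_0+\ii\sigma,\quad\pi+\ii\sigma,\quad\pi+\ii\infty.$$
Here $0<z_0<\min(\gamma,\frac\pi2)$, and $\sigma>0$ satisfies $\cos z_0\cosh\sigma<1$. On $\Lambda$, both $\operatorname{Re}(1-\cos z)$ and $\operatorname{Re}(1-\cos z)/|1-\cos z|$ have positive lower bounds. So we may integrate over $r$ first:
$$c_\ell(\gamma)=\frac\ii{4\pi}\int_\Lambda b(z)\kappa(z)\,dz,\qquad b(z):=2\pi\int_0^\infty F_\pi(r,z)\,r\,dr.$$
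The function $b$ is a polynomial in $(1-\cos z)^{-1}$ without constant term, and it is independent of $\gamma$ and $\beta$. For real $z$ we have $|F_\pi(r,z)|\le C(1+r)^{2\ell}e^{-r^2(1-\cos z)/4}$, so the pole of $b$ at $0$ has order at most $2\ell+2$.

The paths $\Lambda$ and $-\Lambda$ give the same integral. Together they enclose, counterclockwise, no pole of $b\kappa$ other than $0$. If $b_{-2n}$ denotes the Laurent coefficient of $b$ at $z^{-2n}$, then
$$c_\ell(\gamma)=-\frac14\Res_{z=0}(b\kappa)=\sum_{n=1}^{\ell+1}\frac{|\mathrm B_{2n}|}{2\,(2n)!}\,b_{-2n}A_n.$$

\emph{Step 4: The angles $\pi/k$.}
Here we follow \cite{Sc1}, Remark~5.2. By the method of images, the heat kernel of the curved sector is a sum over the $k$ rotations $\Phi^j$ and, with the factor $-\beta$, over $k$ reflections. In (\ref{eq:Cp}), the identity cancels $H_M$. After rotating their domains, the reflection terms combine into one integral over a half-disc, which cancels the two quadrant terms. What remains is half of (\ref{eq:orbi}). Finally, the functions $k\mapsto k^{2n-1}-k^{-1}$ are linearly independent on the integers $k\ge2$.
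\end{proof}

\begin{corollary}\label{cor:rot}
Formulas {\rm(\ref{eq:c01})} hold for every corner. Formula {\rm(\ref{eq:c2})} holds if $dK_p=0$ and $\nabla^2K_p$ is a multiple of $g_p$.
\end{corollary}

\begin{proof}
For $m\le2$, the hypothesis of Theorem~\ref{thm:rot} is always satisfied. Write $A_n=k^{2n-1}-k^{-1}$. By \cite{DGGW}, 5.6, and \cite{Sc1}, Theorem~4.1,
\begin{align*}
a_0(k)&=\tfrac1{12}A_1,\qquad a_1(k)=\bigl(\tfrac1{360}A_2+\tfrac1{36}A_1\bigr)K(p),\\
a_2(k)&=\bigl(\tfrac1{2520}A_3+\tfrac1{720}A_2+\tfrac1{180}A_1\bigr)K(p)^2-\bigl(\tfrac1{15120}A_3+\tfrac1{1440}A_2+\tfrac1{180}A_1\bigr)\Delta_gK(p).
\end{align*}
The statement now follows from Theorem~\ref{thm:rot}.
\end{proof}

\section{The terms which are linear in the curvature}\label{sec:lin}

\begin{notation}
Let $m\ge2$, and let $\psi:=\theta-\gamma/2$ be the angle measured from $u$. Write the homogeneous Taylor term of degree $m-2$ of $K\circ\exp_p$ as
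$$r^{m-2}\sum_j\bigl(K_{m,j}\cos j\psi+\tilde K_{m,j}\sin j\psi\bigr),\qquad 0\le j\le m-2,\quad m-j\text{ even}.$$
By Theorem~\ref{thm:structure}, the $\tilde K_{m,j}$ do not occur in $c_{m/2}$, so
$$c_{m/2}(\gamma)=\sum_j\lambda_{m,j}(\gamma)K_{m,j}+(\text{terms at least quadratic in $K$ and its derivatives}).$$
Put
$$s_j(\gamma):=\int_{-\gamma/2}^{\gamma/2}\cos j\psi\,d\psi.$$
Thus $s_0=\gamma$, and $s_j=\frac2j\sin\frac{j\gamma}2$ for $j>0$.
\end{notation}

\begin{theorem}\label{thm:lin}
There are constants $d_{m,j}$, depending on $\beta$ but not on $\gamma$, such that for all $\gamma\in(0,2\pi]$,
\begin{multline*}
\lambda_{m,j}(\gamma)=d_{m,j}\sin\frac{j(\pi-\gamma)}2\\
+\frac{2^{m-4}\Gamma(\frac m2)}{\pi^2(m+1)!}\,s_j(\gamma)\int_0^\infty\Bigl(4\tau^2+m^2-\frac{\beta m^2j^2}{4\tau^2+j^2}\Bigr)\bigl|\Gamma(\tfrac m2+\ii\tau)\bigr|^2\sinh(\pi\tau)\,w(\tau)\,d\tau.
\end{multline*}
\end{theorem}

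\begin{proof}
In normal coordinates, $g=dr^2+r^2(1+h)^2d\theta^2$ with $(rh)_{rr}=-Kr(1+h)$. In the polar frame, the linearization of $q$ in $h$ is $v[h]:=(\operatorname{diag}(h,-h),h)$. If $\cC'_\gamma$ denotes the derivative of $\cC_\gamma$ at $q_0$, then Theorem~\ref{thm:structure} gives
\begin{equation}\label{eq:lambda}
\lambda_{m,j}(\gamma)=-\frac{\cC_\gamma'(v[r^m\cos j\psi])}{m(m+1)}.
\end{equation}
We write $\equiv$ for equality of functions of $\gamma$ modulo the span of $s_j(\gamma)$ and $\cos\frac{j\gamma}2$. This span has dimension two, so $\equiv$ is preserved by pointwise limits and by integration over a parameter.

\emph{Step 1: Reduction to a full trace.}
Let $h=\phi(r)\cos j\psi$ with $\phi\in C_c^\infty(0,\infty)$, and put $Y(t):=\cC'_\gamma(v[h(\sqrt t\,\cdot\,)])$. By scaling, $Y(t)$ is the variation in the direction $v[h]$ of the combination of local traces defining $\cC_\gamma$, taken at time $t$. Since $h$ has compact support, Lemma~\ref{lem:local} shows that the variation of each single term converges as $R\to\infty$.

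In the plane, the variation of the diagonal of the heat operator depends linearly and $O(2)$-equivariantly on $h$. It is therefore a radial function times $\cos j\psi$, and its integral over $W$ is $\equiv0$. If $\theta$ is measured from the edge $E_i$, then
$$\cos j\psi=\cos\tfrac{j\gamma}2\cos j\theta+\sin\tfrac{j\gamma}2\sin j\theta.$$
So the two quadrant terms are $\equiv0$ as well. Hence $Y(t)$ is $\equiv$ the variation of the full heat trace of $W$.

\emph{Step 2: The variation of the trace.}
The variation of $e^{-tL_q}$ is $-\int_0^te^{-(t-s)\Delta}\dot Le^{-s\Delta}\,ds$, where $\dot L$ is the variation of $L_q$. The operator $\dot L:V\to V^*$ has smooth compactly supported coefficients. The integrand is thus of trace class, with norm $O(s^{-1/2}+(t-s)^{-1/2})$. By cyclicity, the variation of the trace is $-t\Tr(\dot Le^{-t\Delta})$. For real $f$ in the domain of $\Delta$,
\begin{align*}
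\langle\dot Lf,f\rangle&=\int_Wh\bigl(f_r^2-r^{-2}f_\theta^2-f\Delta f\bigr)\\
&=\int_Wh\Bigl(\tfrac12(\partial_r^2+r^{-1}\partial_r)(f^2)+r^{-2}(ff_{\theta\theta}-f_\theta^2)\Bigr).
\end{align*}
We integrate by parts in $r$. With $\phi_1:=\phi''+\phi'/r$, this gives
$$\frac{Y(t)}t\equiv-\int_W\Bigl[\frac{\phi_1}2H_W+\frac\phi{r^2}(\partial_\theta^2-\partial_\theta\partial_{\theta'})H_W\Bigr](t,x,x)\cos j\psi\,dx.$$

\emph{Step 3: The Laplace transform.}
Insert (\ref{eq:HW}). The operator $\partial_\theta^2-\partial_\theta\partial_{\theta'}$ annihilates the second summand and acts as $2\partial_\theta^2$ on the first. In the first summand we may replace $H^\gamma$ by $H^\gamma-H^\pi$, since this changes the result by a constant multiple of $s_j$. Now multiply by $e^{-t}$, integrate over $t$, and apply (\ref{eq:KL2}) and (\ref{eq:KL}). The second summand produces the angular integral
$$\int_{-\gamma/2}^{\gamma/2}\frac{\cosh(2\psi\tau)}{\sinh(\gamma\tau)}\cos j\psi\,d\psi
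=\frac{4\tau\cos\frac{j\gamma}2+j^2s_j\coth(\pi\tau)}{4\tau^2+j^2}+\frac{j^2s_jw(\tau)}{4\tau^2+j^2}.$$
All integrals converge absolutely, by \ref{nr:flat}(ii), (iii) and the positivity of $H^\gamma$. The first fraction on the right contributes a term $\equiv0$. Therefore
\begin{multline}\label{eq:laplace}
\int_0^\infty e^{-t}Y(t)\frac{dt}t\equiv-\frac{s_j}{\pi^2}\int_0^\infty\!\!\int_0^\infty
\Bigl[\frac{\phi_1}2\Bigl(1-\frac{\beta j^2}{4\tau^2+j^2}\Bigr)+\frac{2\tau^2\phi}{r^2}\Bigr]\\
\times\sK_{\ii\tau}(r)^2\sinh(\pi\tau)w(\tau)\,r\,dr\,d\tau.
\end{multline}

\emph{Step 4: Removal of the cut-off.}
Let $\phi$ run through functions which equal $r^m$ on $[1/R,R]$ and satisfy $|\phi|\le r^m$ and $|\phi_1|\le Cr^{m-2}$, and let $R\to\infty$. By Lemma~\ref{lem:taylor}(i),
$$|Y(t)|\le Ct^{m/2}\qquad\text{and}\qquad Y(t)\to t^{m/2}\cC'_\gamma(v[r^m\cos j\psi]).$$
So the left side of (\ref{eq:laplace}) tends to $\Gamma(\frac m2)\cC'_\gamma(v[r^m\cos j\psi])$. On the right side, $\phi_1\to m^2r^{m-2}$, and (\ref{eq:mellin}) both justifies dominated convergence and evaluates the limit. In view of (\ref{eq:lambda}), $\lambda_{m,j}$ is $\equiv$ the second summand in the theorem.

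Both functions vanish at $\gamma=\pi$. For $j>0$, their difference is therefore a multiple of $\sin\frac{j(\pi-\gamma)}2$. If $j=0$, then $m$ is even, and $|\Gamma(\frac m2+\ii\tau)|^2\sinh(\pi\tau)$ is an odd polynomial. By (\ref{eq:bern}) and Theorem~\ref{thm:rot}, both functions are then linear combinations of the $A_n$. No nonzero such combination lies in the span of $\gamma$ and $1$, so the difference vanishes.
\end{proof}

\begin{remark}\label{rem:check}
Theorem~\ref{thm:lin} and (\ref{eq:bern}) give
$$\lambda_{2,0}=\frac{A_2}{720}+\frac{A_1}{72},\qquad\lambda_{4,0}=\frac{A_3}{7560}+\frac{A_2}{720}+\frac{A_1}{90}.$$
Since $K_{4,0}=-\frac14\Delta_gK(p)$, this reproduces the coefficients at $K(p)$ and $\Delta_gK(p)$ in Corollary~\ref{cor:rot}, without using the values computed in \cite{DGGW} and \cite{Sc1}.
\end{remark}

\section{The corner contributions up to order $t^2$}\label{sec:main}

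\noindent
It remains to find $d_{3,1}$ and $d_{4,2}$. We obtain them from the right angle, where the variables separate.

\begin{lemma}\label{lem:right}
We have
$$\lambda_{3,1}\Bigl(\frac\pi2\Bigr)=\frac{\sqrt2\,(3-\beta)}{96\sqrt\pi},\qquad
\lambda_{4,2}\Bigl(\frac\pi2\Bigr)=\frac{117-70\beta}{1680\pi}.$$
\end{lemma}

\begin{proof}
Let $W=\{x,y>0\}$ and $g=dy^2+(1+h)^2dx^2$ with $h=\xi(x)\eta(y)$, where $\eta=-y^3/6$ and $\xi=1$ or $\xi=x$. Both axes are geodesics, so the coordinates are adapted. The leading Taylor term of $K=-h_{yy}/(1+h)$ is, respectively,
$$y=\tfrac1{\sqrt2}\,r(\cos\psi+\sin\psi)\qquad\text{or}\qquad xy=\tfrac12r^2\cos2\psi.$$
The lowest Taylor term of $q-q_0$ is $v:=(\operatorname{diag}(-h,h),h)$. By Theorem~\ref{thm:structure}, $\cC'_{\pi/2}(v)$ equals $\lambda_{3,1}(\frac\pi2)/\sqrt2$ in the first case and $\lambda_{4,2}(\frac\pi2)/2$ in the second. By Lemma~\ref{lem:taylor}(i), we may cut off $\xi$ and $\eta$ far from $0$ and remove the cut-offs afterwards.

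Here $S_0=S_1=W$. So $\cC_{\pi/2}$ is the local trace over $W$ in the combination $Z_W-Z_{X_0}-Z_{X_1}+Z_{\R^2}$. Each of the four terms has the variation
$$-\int_0^1\Tr\bigl(1_We^{-(1-s)\Delta}\dot Le^{-s\Delta}\bigr)\,ds.$$
Transposing and substituting $s\mapsto1-s$, we see that only the symmetric part of $\dot L$ matters. Since $\eta(0)=\eta'(0)=0$,
$$\langle\dot Lf,f\rangle=\int h\bigl(-f_x^2+f_y^2-f\Delta f\bigr)=\int\xi\eta\,(ff_{xx}-f_x^2)+\frac12\int\xi\eta''f^2.$$
Thus the symmetric part is $D_\xi\otimes\eta+\frac12\xi\otimes\eta''$, where $D_\xi$ is the symmetric operator in one variable with quadratic form $\int\xi(ff''-f'^2)$.

For an operator $D$ in one variable, let $T(D)$ be the value of $\Tr(1_{(0,\infty)}e^{-(1-s)\Delta}De^{-s\Delta})$ on the half-line minus its value on the line. The four spaces are products of lines and half-lines, so
\begin{equation}\label{eq:product}
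\cC'_{\pi/2}(v)=-\int_0^1\Bigl(T(D_\xi)T(\eta)+\frac12T(\xi)T(\eta'')\Bigr)ds.
\end{equation}
Put $N:=(4\pi)^{-1/2}$ and $\mu:=s(1-s)$. On the half-line, cyclicity and the reflection formula for the heat kernel give
$$N\int_0^\infty\eta\,(1-\beta e^{-y^2})\,dy\quad\text{for }D=\eta,\qquad-N\int_0^\infty\xi\,dx\quad\text{for }D=D_\xi.$$
On the line, the Fourier transform shows that the diagonal of $e^{-(1-s)\Delta}De^{-s\Delta}$ is
$$Ne^{\mu\partial^2}\eta\quad\text{for }D=\eta,\qquad-N\bigl(1+(2\mu-\tfrac12)\partial^2\bigr)e^{\mu\partial^2}\xi\quad\text{for }D=D_\xi.$$
Using $\int_0^\infty\partial^2e^{\sigma\partial^2}\eta=-(e^{\sigma\partial^2}\eta')(0)$, we obtain
\begin{align*}
T(\eta)&=N\Bigl(\int_0^\mu(e^{\sigma\partial^2}\eta')(0)\,d\sigma-\beta\int_0^\infty\eta e^{-y^2}dy\Bigr),\\
T(D_\xi)&=-N\Bigl(\int_0^\mu(e^{\sigma\partial^2}\xi')(0)\,d\sigma+(2\mu-\tfrac12)(e^{\mu\partial^2}\xi')(0)\Bigr).
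\end{align*}
These are Gaussian averages, so the cut-offs can be removed. The result is
\begin{gather*}
T(1)=-\tfrac\beta4,\qquad T(y)=N(\mu-\tfrac\beta2),\qquad T(y^3)=N(3\mu^2-\tfrac\beta2),\\
T(D_1)=0,\qquad T(D_x)=N(\tfrac12-3\mu).
\end{gather*}
The integrals of $\mu,\mu^2,\mu^3$ over $[0,1]$ are $\frac16,\frac1{30},\frac1{140}$. So for $\xi=1$, (\ref{eq:product}) equals
$$-\frac{\beta N}8\Bigl(\frac16-\frac\beta2\Bigr)=\frac{3-\beta}{96\sqrt\pi}.$$
For $\xi=x$ it equals
\begin{align*}
N^2\int_0^1\Bigl(\tfrac16(\tfrac12-3\mu)(3\mu^2-\tfrac\beta2)+\tfrac12(\mu-\tfrac\beta2)^2\Bigr)ds
&=\frac1{4\pi}\Bigl(-\frac1{420}+\frac{17}{120}-\frac\beta{12}\Bigr)\\
&=\frac{117-70\beta}{3360\pi}.\qedhere
\end{align*}
\end{proof}

\begin{maintheorem}\label{main}
Let $P$ be a geodesic polygon in a smooth Riemannian surface, with Dirichlet $(\beta=1)$ or Neumann $(\beta=-1)$ boundary conditions. Let $p$ be a corner with interior angle $\gamma\in(0,2\pi]$. Then the contribution of $p$ to the heat trace has an asymptotic expansion $\sum_{m\ge0}c_{m/2}(\gamma)t^{m/2}$, and the coefficients with $m\le4$ are given by {\rm(\ref{eq:c01}), (\ref{eq:c32})} and~{\rm(\ref{eq:c2})}.
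\end{maintheorem}

\begin{proof}
The expansion exists by Theorem~\ref{thm:structure}, and (\ref{eq:c01}) is contained in Corollary~\ref{cor:rot}. We have $K_{3,1}=dK_p(u)$ and $K_{4,2}=\frac14Q(p)$. The only nonlinear monomial of weight at most $4$ is $K(p)^2$. Therefore $c_{3/2}=\lambda_{3,1}\,dK_p(u)$, and $c_2$ is the sum of $\frac14\lambda_{4,2}Q(p)$ and a linear combination of $K(p)^2$ and $\Delta_gK(p)$. In particular, $c_2$ does not involve $dK_p$. By Corollary~\ref{cor:rot}, this linear combination is the first line of~(\ref{eq:c2}).

Since $|\Gamma(\frac32+\ii\tau)|^2=\pi(\tau^2+\frac14)/\cosh(\pi\tau)$, Theorem~\ref{thm:lin} gives
$$\lambda_{3,1}(\gamma)=\frac{J(\gamma)}{192\sqrt\pi}\sin\frac\gamma2+d_{3,1}\cos\frac\gamma2.$$
For $\gamma=\frac\pi2$, the last factor in (\ref{eq:J}) is $1/\cosh(\pi\tau)$. Its integrals against $1,\tau^2,\tau^4$ are $\frac12,\frac18,\frac5{32}$, so $J(\frac\pi2)=12-\frac92\beta$. By Lemma~\ref{lem:right},
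$$d_{3,1}=\frac{(24-8\beta)-(24-9\beta)}{384\sqrt\pi}=\frac\beta{384\sqrt\pi}.$$
This proves (\ref{eq:c32}).

Since $|\Gamma(2+\ii\tau)|^2\sinh(\pi\tau)=\pi\tau(1+\tau^2)$, Theorem~\ref{thm:lin} and (\ref{eq:bern}) give
\begin{align*}
\lambda_{4,2}(\gamma)&=\frac{\sin\gamma}{30\pi}\int_0^\infty\bigl(\tau^5+5\tau^3+4(1-\beta)\tau\bigr)w(\tau)\,d\tau+d_{4,2}\sin\gamma\\
&=\frac{\sin\gamma}\gamma\Bigl(\frac{A_3}{7560}+\frac{A_2}{720}+\frac{(1-\beta)A_1}{90}\Bigr)+d_{4,2}\sin\gamma.
\end{align*}
At $\gamma=\frac\pi2$ the first summand is $(105-56\beta)/(1680\pi)$. By Lemma~\ref{lem:right}, $d_{4,2}=(6-7\beta)/(840\pi)$. This proves (\ref{eq:c2}).
\end{proof}

\begin{corollary}\label{cor:conj}
Conjecture~5.5 of \cite{Sc1} is true, and it holds for Neumann conditions as well. In the Dirichlet case, $c_2(\gamma)$ differs from the conjectured expression by
$$\frac{\sin\gamma}{60480\,\pi}\Bigl(\frac{2\pi^6}{\gamma^6}+\frac{21\pi^4}{\gamma^4}-41\Bigr)Q(p).$$
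Thus that expression is correct if and only if $Q(p)=0$ or $\gamma\in\{\gamma_*,\pi,2\pi\}$, where $\gamma_*\approx0.871\pi$ is the positive zero of the bracket. In particular, it fails at every angle $\pi/k$, $k\ge2$, when $Q(p)\ne0$.
\end{corollary}

\begin{proof}
If $\nabla^2K_p$ is a multiple of $g_p$, then $Q(p)=0$. The displayed term is the second line of (\ref{eq:c2}) for $\beta=1$, and the bracket is strictly decreasing in $\gamma$.
\end{proof}

\begin{remark}\

(i) Our corner terms refer to the pointwise edge densities $e_{m/2}$ of \ref{not:polygon}(ii). One could instead add to $e_{m/2}$ the derivative along the edge of a local invariant which is odd under reversal of the edge, and compensate at the corners. Up to weight $4$, the only such invariants are the multiples of $\partial_sK$ and $\partial_s\partial_yK$. Summed over the two edges leaving $p$, these two give $2\cos\frac\gamma2\,dK_p(u)$ and $\sin\gamma\cdot Q(p)$. So a change of convention affects only the constants $d_{3,1}$ and $d_{4,2}$, and with the latter the value of $\gamma_*$. The truth of the conjecture does not depend on it, and no convention removes the term containing $Q(p)$.

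Similarly, every $d_{m,j}$ can be absorbed into the edge integrals. For this, use as the odd invariant the Taylor coefficient of $K$ at $r^{m-2}\cos j\theta$ for odd $m$, and at $r^{m-2}\sin j\theta$ for even $m$, with $\theta$ measured from the edge.

(ii) In contrast to $c_0$, $c_1$ and $c_2$, the Dirichlet coefficient $c_{3/2}$ is not a rational function of $\gamma$ and trigonometric functions of $\gamma/2$. Indeed, for $\beta=1$,
$$J(\gamma)=\int_0^\infty(16\tau^4+40\tau^2)\bigl[(\coth\gamma\tau-1)-(1-\tanh\pi\tau)\coth\gamma\tau\bigr]\,d\tau.$$
The first part is a polynomial in $1/\gamma$. The second has an asymptotic expansion for $\gamma\searrow0$ whose coefficient at $\gamma^{2n-1}$, $n\ge1$, has modulus
$$2\zeta(2n)\pi^{-2n}\int_0^\infty(16\tau^4+40\tau^2)(1-\tanh\pi\tau)\tau^{2n-1}\,d\tau.$$
This grows factorially, so $J$ has no meromorphic extension to $\gamma=0$. For cone points with unbounded curvature, a non-rational dependence on the angle was found in \cite{Sc2}.

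(iii) Beyond the order $t^2$ our formulas are not complete. We have not evaluated the constants $d_{m,j}$ for $m\ge5$. Nor have we evaluated the nonlinear terms which vanish for rotationally symmetric metrics, such as $K(p)\,dK_p(u)$ in $c_{5/2}$, or the terms quadratic in $dK_p$ in $c_3$ mentioned in \cite{Sc1}, Remark~5.4. Theorem~\ref{thm:structure} expresses these through the higher derivatives of $\cC_\gamma$ at the flat metric.
\end{remark}

\appendix

\section{Proof of Lemma~\ref{lem:local}}

\noindent
We use exponential weights in the manner of Combes and Thomas \cite{CT}. Let $z$ lie on the contour $\Sigma:=\{-1+|s|+\ii s:s\in\R\}$, so that $|\arg z|\ge\pi/4$ and $|z|\ge1/\sqrt2$. Put $\|f\|_z^2:=\|\nabla f\|^2+|z|\|f\|^2$. Define $\mathsf A=\mathsf A(q,z):V\to V^*$ by
$$\langle\mathsf Af_1,f_2\rangle:=\int_X\bigl(a\nabla f_1\cdot\nabla\bar f_2-z\rho f_1\bar f_2\bigr).$$
For $q=q_0$ we have $|\langle\mathsf Af,f\rangle|\ge\sin(\pi/8)\|f\|_z^2$. Let $q\in\cB$, and let $\varphi$ be a bounded real function with Lipschitz constant at most $\delta\le1$. The form of $e^\varphi\mathsf A(q,z)e^{-\varphi}-\mathsf A(q_0,z)$ is bounded by $C(\eta_0+\delta)\|f_1\|_z\|f_2\|_z$. Fix $\eta_0$ and $\delta$ sufficiently small. By the Lax--Milgram lemma, $G:=\mathsf A^{-1}$ exists, is holomorphic in $q$, and satisfies
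\begin{equation}\label{eq:CT}
\|e^\varphi Ge^{-\varphi}\|_{V^*\to V}\le C
\end{equation}
uniformly in $q$, $z$ and $\varphi$. Put $\chi_0:=e^{-\delta\dist(x_0,\,\cdot\,)/4}$. By truncation, (\ref{eq:CT}) also holds for $e^\varphi=\chi_0^n$, $0\le n\le4$.

We have $(L_q-z)^{-1}=G\rho$. With the appropriate orientation of $\Sigma$,
$$e^{-L_q}=\frac1{2\pi\ii}\int_\Sigma e^{-z}\,G\rho G\rho\,dz.$$
It therefore suffices to prove both estimates for $G\rho G\rho$, uniformly in $z$.

By (S) and duality, $\chi_0:V\to L^2$ and $\chi_0:L^2\to V^*$ belong to the Schatten class $\mathfrak S_3$. Hence $\chi_0^2\rho:V\to V^*$ belongs to $\mathfrak S_{3/2}$, and $1_U\chi_0^{-n}:V\to L^2$ belongs to $\mathfrak S_3$ for $n\le4$, with uniform bounds. Part (i) now follows from the factorization
$$1_UG\rho G\rho=(1_U\chi_0^{-2})(\chi_0^2G\chi_0^{-2})(\chi_0^2\rho)\,G\rho$$
and H\"older's inequality for Schatten norms.

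For (ii) we may assume $R\ge5$. Let $\chi$ be a $1$-Lipschitz function which equals $1$ up to distance $R-2$ from $x_0$ and vanishes beyond distance $R-1$. Objects belonging to $(X',q')$ carry a prime. The operator $E:=\chi\mathsf A'-\mathsf A\chi:V'\to V^*$ has the form
$$\langle Ef_1,f_2\rangle=\int\bigl(\bar f_2\,a\nabla f_1\cdot\nabla\chi-f_1\,a\nabla\chi\cdot\nabla\bar f_2\bigr).$$
So it is bounded independently of $z$, and it is supported at distance between $R-2$ and $R-1$ from $x_0$. From $G\chi-\chi G'=GEG'$ and $1_U\chi=1_U$ we get
$$1_U\bigl(G\rho G\rho-G'\rho'G'\rho'\bigr)=1_U\bigl(G\rho G\rho(1-\chi)+G\rho GEG'\rho'+GEG'\rho'G'\rho'\bigr).$$
In each of the three products, write $1_U=(1_U\chi_0^{-4})\chi_0^4$ and move the weight $\chi_0^4$ to the right through the factors $G$, $G'$, using (\ref{eq:CT}). Leave one factor $\chi_0^2$ at the function $\rho$ or $\rho'$ which stands between two resolvents. As in (i), this makes the product trace class with a uniform bound. Leave the other factor $\chi_0^2$ at $1-\chi$ or at $E$, where it has size $O(e^{-\delta R/2})$. This proves (ii). \qed

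\end{document}
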